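\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\title{On the failure of the 4-color theorem for signed graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}

\newcommand{\pf}{\noindent{\it Proof.}\ }
\newcommand{\ep}{\hfill$\square$\medskip}
\begin{document}

\maketitle

\begin{abstract}
Kardo\v s and Narboni showed that some signed planar graphs are not
4-colorable, refuting a conjecture of M\'a\v cajov\'a, Raspaud and
\v Skoviera. We deduce their theorem from a fact about ordinary colorings of
one unsigned graph on 14 vertices. The proof uses no duality, no signs of
cycles and no case analysis.
\end{abstract}

\section{Introduction}

Throughout, graphs are finite and simple. A \emph{signed graph} is a graph $G$
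in which every edge $e$ carries a sign $\sigma(e)\in\{-1,+1\}$. Following
Zaslavsky \cite{Z82}, a \emph{signed coloring} of $G$ is a map
$c:V(G)\to\mathbb Z$ with $c(x)\ne\sigma(xy)\,c(y)$ for every edge $xy$. When
all edges are positive, this is an ordinary proper coloring.

In the terminology of M\'a\v cajov\'a, Raspaud and \v Skoviera \cite{MRS}, a
\emph{signed $2k$-coloring} takes its values in $\{\pm1,\dots,\pm k\}$, and a
\emph{signed $(2k+1)$-coloring} may also take the value $0$. The chromatic
number $\chi(G)$ is the least $q$ for which $G$ has a signed $q$-coloring. They
proposed the following extension of the Four Color Theorem.

\begin{conjecture}\label{conj}
{\rm\cite{MRS}} Every signed planar graph $G$ satisfies $\chi(G)\le4$.
\end{conjecture}

Kardo\v s and Narboni \cite{KN} refuted it with a graph on 61 vertices. They
pass to two kinds of edge-labelings of the dual graph, and then examine the
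2-factors of Tutte's fragment \cite{T46}. Later examples show that the circular
chromatic number of a signed planar graph can be $14/3$ \cite{NWZ} and even $5$
\cite{WZ}; these stronger results have longer proofs.

The work closest to ours is the direct disproof of Conjecture~\ref{conj} by
Naserasr and Pham \cite{NP}, which uses Wegner's gadget \cite{W73}, the dual of
Tutte's fragment. We know this approach from its fractional version, due to
Naserasr, Pham, Pujol and Zhou \cite[Section~2]{NPPZ}. For signed 4-colorings,
their argument runs as follows. A coloring is recast as a partition into two
balanced sets, and a lemma prevents facial triangles from lying in one part.
Two claims, each proved by contradiction, then locate two vertices of the
gadget. The remaining possibilities are reduced to two cases, and both are
excluded. Besides the signs of triangles, this requires the signs of three
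4-cycles and two 5-cycles.

Our gadget is essentially the graph $\widehat W'$ of \cite{NPPZ}, and as in that
paper we place three copies of it on a triangle. What is new is the proof that
it works. We put every negative edge at one of the two terminals of the gadget,
so that the signs merely delete colors from lists and what remains is unsigned.
The analysis of balanced sets is then replaced by two observations: the hub of
a 5-wheel sees both colors $1$ and $-1$, and a vertex cover of a pentagon
contains two adjacent vertices. Shortening lists by means of two precolored
vertices is a standard device, see Voigt \cite{V93}. Lists with two colors in
common, as ours have, were studied by Kemnitz and Voigt \cite{KV}, and Zhu
\cite{Zhu} related them to signed colorings with values in $\mathbb Z_4$.

\section{Results}

We first reduce the problem to one without signs, and then solve that one.

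\begin{definition}
A \emph{marked graph} is a plane graph $H$ whose outer face is bounded by a
cycle $C$, together with sets $A$ and $B$ such that $A\cup B=V(C)$ and
$|A\cap B|=2$. An ordinary proper coloring of $H$ with colors $1,-1,2,-2$ is
\emph{admissible} if $-1$ is not used on $A$ and $1$ is not used on $B$.
\end{definition}

\begin{theorem}\label{th:reduction}
If some marked graph $H$ has no admissible coloring, then some signed planar
graph has no signed 4-coloring.
\end{theorem}

\pf Let $A\cap B=\{s,t\}$. In the outer face of $H$, join a new vertex $u$ to
all vertices of one $s$--$t$ path of $C$, and a new vertex $v$ to all vertices
of the other. The outer face is now bounded by $usvt$, and we draw the edge
$uv$ in it. Make the edges from $u$ to $A\setminus B$ and from $v$ to
$B\setminus A$ negative, and all other edges positive. Call this signed plane
graph $F$ (see Figure~\ref{fig}).

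No signed 4-coloring of $F$ gives $u$ the color $1$ and $v$ the color $-1$.
Indeed, $s$ and $t$ would then avoid both $1$ and $-1$. A vertex of
$A\setminus B$ is joined negatively to $u$ or positively to $v$, so it would
avoid $-1$. A vertex of $B\setminus A$ is joined positively to $u$ or
negatively to $v$, so it would avoid $1$. As all edges of $H$ are positive, we
would obtain an admissible coloring of $H$.

Take a triangle with positive edges, and identify each of its edges with the
edge $uv$ of a separate copy of $F$. The resulting signed graph $G$ is simple,
and it is planar because $uv$ lies on the outer face of $F$. In a signed
4-coloring of $G$, two vertices of the triangle get colors with the same
absolute value, hence opposite colors. They are the vertices $u$ and $v$ of one
copy of $F$. Exchanging the absolute values $1$ and $2$ everywhere preserves
signed 4-colorings, and so does negating all colors. We may therefore assume
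that $u$ has color $1$ and $v$ has color $-1$, a contradiction.
\ep

\begin{figure}[ht]
\centering
\begin{tikzpicture}[
  vx/.style={circle,draw,fill=white,inner sep=0pt,minimum size=6.2mm,
             font=\footnotesize},
  plusedge/.style={gray},
  minusedge/.style={red,dashed,thick}]
\useasboundingbox (-5.9,-4.8) rectangle (6.1,4.8);
\node[vx] (w)  at (0,0)       {$w$};
\node[vx] (a1) at (-2,1)      {$a_1$};
\node[vx] (b1) at (2,1)       {$b_1$};
\node[vx] (b0) at (3.6,0.5)   {$b_0$};
\node[vx] (b2) at (2,-1)      {$b_2$};
\node[vx] (a2) at (-2,-1)     {$a_2$};
\node[vx] (s)  at (-4.2,0)    {$s$};
\node[vx] (t)  at (5.6,-0.3)  {$t$};
\node[vx] (m1) at (0,1.5)     {$m_1$};
\node[vx] (p1) at (-0.6,2.3)  {$a_1'$};
\node[vx] (q1) at (0.6,2.3)   {$b_1'$};
\node[vx] (m2) at (0,-1.5)    {$m_2$};
\node[vx] (p2) at (-0.6,-2.3) {$a_2'$};
\node[vx] (q2) at (0.6,-2.3)  {$b_2'$};
\node[vx,fill=gray!20] (u) at (0,4.4)  {$u$};
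\node[vx,fill=gray!20] (v) at (0,-4.4) {$v$};
\foreach \x/\y in {a1/b1,b1/b0,b0/b2,b2/a2,a2/a1,w/a1,w/b1,w/b0,w/b2,w/a2,
  s/a1,s/a2,t/b0,t/b2,p1/m1,m1/q1,q1/p1,a1/p1,a1/m1,b1/m1,b1/q1,
  p2/m2,m2/q2,q2/p2,a2/p2,a2/m2,b2/m2,b2/q2}
  {\draw[very thick] (\x)--(\y);}
\foreach \x in {s,q1,b1,b0,t} {\draw[plusedge] (u)--(\x);}
\foreach \x in {s,a2,p2,t}    {\draw[plusedge] (v)--(\x);}
\foreach \x in {a1,p1}        {\draw[minusedge] (u)--(\x);}
\foreach \x in {b2,q2}        {\draw[minusedge] (v)--(\x);}
\draw[plusedge] (u) .. controls (-7.3,3) and (-7.3,-3) .. (v);
\end{tikzpicture}
\caption{The graph $H$ of Theorem~\ref{th:example} (bold edges) inside the
signed graph $F$. Only the four dashed edges are negative.}
\label{fig}
\end{figure}

\begin{theorem}\label{th:example}
There is a marked graph on 14 vertices with no admissible coloring.
\end{theorem}

\pf Start with a wheel with hub $w$ and rim $a_1b_1b_0b_2a_2$. Add a vertex $s$
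adjacent to $a_1,a_2$ and a vertex $t$ adjacent to $b_0,b_2$. For $i=1,2$, add a
triangle $a_i'm_ib_i'$, join $a_i$ to $a_i'$ and $m_i$, and join $b_i$ to $b_i'$
and $m_i$. This is the plane graph $H$ of Figure~\ref{fig}, with outer cycle
$s\,a_1a_1'b_1'b_1b_0\,t\,b_2b_2'a_2'a_2$. Mark it by
\[
A=\{s,t,a_1,a_2,a_1',a_2'\},\qquad B=\{s,t,b_0,b_1,b_2,b_1',b_2'\}.
\]
Suppose that $H$ has an admissible coloring, and let $S$ be the set of vertices
colored $1$ or $-1$. Then $s,t\notin S$. Since there are only two other colors,
$S$ meets every triangle.

The triangle $sa_1a_2$ shows that $a_1$ or $a_2$ has color $1$, and the triangle
$tb_0b_2$ shows that $b_0$ or $b_2$ has color $-1$. Hence $w\notin S$.

Each rim edge forms a triangle with $w$, so it has an end in $S$. As the rim is
an odd cycle, some rim edge has both ends in $S$, one colored $1$ and the other
$-1$. The only rim edges not contained in $A$ or in $B$ are $a_1b_1$ and
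$a_2b_2$. Thus, for some $i$, the vertex $a_i$ has color $1$ and $b_i$ has color
$-1$.

Now $a_i'$ lies in $A$ and is adjacent to $a_i$, the vertex $b_i'$ lies in $B$
and is adjacent to $b_i$, and $m_i$ is adjacent to both $a_i$ and $b_i$. So $S$
misses the triangle $a_i'm_ib_i'$, a contradiction.
\ep

\begin{corollary}
{\rm\cite{KN}} There is a signed planar graph $G$ with $\chi(G)\ge5$, contrary
to Conjecture~\ref{conj}.
\end{corollary}

\pf Theorems~\ref{th:reduction} and~\ref{th:example} give a signed planar graph
with no signed 4-coloring. Nor does it have a signed coloring with values in
$\{-1,0,1\}$: the vertices colored $0$ would be independent, and could be
recolored $2$.
\ep

\section{Concluding remarks}

The graph $G$ has $3+3\cdot14=45$ vertices. As in \cite{NPPZ}, the three copies
of $s$ can be merged, by drawing $F$ with outer face $uvs$ and inserting it into
three faces of a $K_4$ with positive edges. This leaves 43 vertices. We claim no
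record for size, since an example on 39 vertices is exhibited in \cite{KN}, with
the details omitted.

The twelve negative edges of $G$ can all be covered by three vertices. By the
Four Color Theorem, every counterexample has a negative edge. We do not know
whether there is one in which a single vertex covers all the negative edges.

\end{document}
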